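\documentclass[pra,aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\hn}{\hat n}
\newcommand{\hN}{\hat N}
\newcommand{\tP}{\tilde\Pi}
\newcommand{\hc}{\mathrm{h.c.}}
\newcommand{\treg}{\tau_{\mathrm{reg}}}
\begin{document}

\title{Almost perfect state restoring in communication line via controlled dephasing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study state restoring in a homogeneous spin-1/2 chain with the dipolar XXZ-Hamiltonian, where the only controls are step-wise local dephasing rates. Numerical optimization in this model has given scale factors of about $0.1$ for a two-qubit sender. We prove that they can be arbitrarily close to one. For any sender size $n$, any $0<\lambda<1$ and all sufficiently large chain lengths $N$, the 1-order coherence matrix of (0,1)-excitation states is restored exactly, with all scale factors equal to $\lambda$. The same control transfers an arbitrary $n$-qubit state with diamond-norm error at most $32n\ln(1/\lambda)$. It takes time $\pi N+O(\sqrt N)$, which is optimal up to a constant factor. For a two-qubit sender, the supremum of the scale factor equals one at every length $4\le N\le14$ and at all but finitely many other lengths.
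\end{abstract}

\maketitle

\section{Introduction}

Solid-state quantum devices need short-range links between registers, and spin chains are natural candidates for such links. The quality of a link depends on which of its parameters can be controlled. This paper concerns the case in which the Hamiltonian cannot be changed at all and only the noise on individual spins is adjustable.

\subsection{Brief review on communication protocols}

State transfer along an unmodulated chain was proposed in Ref.~\cite{Bose}. It becomes perfect for specially engineered couplings~\cite{CDEL}. In a uniform system, high fidelity can be reached by encoding into wave packets~\cite{OL} or by switching a local term of the Hamiltonian~\cite{SP}. Some uniform chains give almost perfect transfer after a long wait, depending on the arithmetic of their spectra~\cite{GKSS,VZ}.

\subsection{Controlled interaction with environment}

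Time-dependent dissipation was introduced as a control tool in Ref.~\cite{PR}. Strong dephasing acts as a continuous measurement and confines the evolution to a Zeno subspace~\cite{FP}. Burgarth \emph{et al.}~\cite{Burgarth} showed that such a projection can enlarge the Lie algebra of a given set of coherent controls; see also Ref.~\cite{Arenz}.

The transfer scheme closest to ours is due to Monras and Romero-Isart~\cite{MR}. In a nearest-neighbor spin-1 chain, they keep each qubit in its own block and move it by leaving successive pairs of sites unmeasured. Similar moves drive fermions in Ref.~\cite{Wampler}. We use this idea in the bulk of the chain. It does not apply to a multi-qubit sender, whose spins are adjacent and interact strongly. Dephasing cannot separate them, because it would destroy the information they carry.

\subsection{State-restoring algorithms}

An element of the transferred density matrix is called restored if
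\begin{equation}\label{rest}
\rho^{(R)}_{ij}(\treg)=\lambda_{ij}\,\rho^{(S)}_{ij}(0),
\end{equation}
with a scale factor ($\lambda$-parameter) independent of the sender's state. Restoring has been arranged by a unitary transformation near the receiver~\cite{FZ,FPZ21} and by local magnetic fields~\cite{FPZ24}. Recent protocols add an ancilla measurement to the receiver's operations and succeed with a certain probability~\cite{FWZ,FZ26,FLQWZ}. For example, Ref.~\cite{FZ26} reports probabilities from $0.39$ to $0.10$ for dephased homogeneous XX chains of 10 to 40 nodes.

Fel'dman, Lazarev, Pechen and Zenchuk~\cite{FLPZ} proposed to use the dephasing rates as the only controls. They restored the 1-order coherence matrix of a two-qubit sender in the (0,1)-excitation space numerically, for $8\le N\le14$. The scale factors were about $0.1$, and between $0.02$ and $0.06$ for their simplest control pattern. They suggested adding magnetic fields or weak end bonds to increase these values. We show that neither is necessary if stronger rates and more steps are allowed.

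\subsection{Methods}

Our constructions are analytical. The main new step is to take one qubit out of the interacting sender by dephasing alone. A distant empty spin is periodically allowed to perform a full Rabi cycle with a neighbor, which flips the sign of its excited state. A suitable period brings it into resonance with one transition of the sender, as coherent pulse trains do in Ref.~\cite{Taminiau}. We combine these resonances with the projection idea of Ref.~\cite{Burgarth} to obtain a swap with any chosen spin of the sender. A fixed-point argument then turns approximate transfer into exact restoring.

Sec.~\ref{sec:gen} describes the model and states the results. Sec.~\ref{sec:xxz} constructs the transfer of an arbitrary state. Exact restoring and the two-qubit sender are treated in Sec.~\ref{sec:one}, and Sec.~\ref{sec:concl} concludes.

\section{General state restoring protocol}\label{sec:gen}

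The line has $N\ge2n$ nodes. The sender is $S=\{1,\dots,n\}$. The $j$th qubit of the receiver $R$ is the node $\bar j=N+1-j$. Initially all nodes outside $S$ are in the ground state, which we call empty. In the dimensionless time $\tau$, the model of Ref.~\cite{FLPZ} is
\begin{gather}
\dot\rho=-i[H,\rho]+\sum_{j=1}^N\gamma_j(\tau)\Big(Z_j\rho Z_j-\frac14\rho\Big),\label{master}\\
H=\sum_{i<j}D_{ij}(X_iX_j+Y_iY_j-2Z_iZ_j),\qquad D_{ij}=|i-j|^{-3},\nonumber
\end{gather}
where $X_j,Y_j,Z_j$ are the spin-1/2 operators. A \emph{control} is a set of non-negative step functions $\gamma_j(\tau)$ on $[0,\treg]$.

Let $\sigma_j^\pm$ create and annihilate an excitation, and let $\hn_j=\frac12-Z_j$. After subtracting the energy of the empty chain,
\begin{equation}\label{H}
H=\sum_{i<j}D_{ij}\Big[\frac12(\sigma_i^+\sigma_j^-+\hc)-2\hn_i\hn_j\Big]+\sum_jh_j\hn_j ,
\end{equation}
\begin{equation}\label{h}
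h_j=\omega-\sum_{m\ge j}m^{-3}-\sum_{m\ge\bar j}m^{-3},\qquad \omega=2\zeta(3).
\end{equation}
The number of excitations is conserved and never exceeds $n$. On this subspace the absolute row sums of $H$ are at most $3\zeta(3)n$. Hence $\|H\|\le b\equiv4n$ for all $N$.

The $j$th dissipator in (\ref{master}) equals $\hn_j\rho\hn_j-\frac12\{\hn_j,\rho\}$. Expanding in its first term, we get
\begin{equation}\label{split}
\rho(\treg)=G\rho(0)G^\dagger+\mathcal E(\rho(0)),
\end{equation}
where $\mathcal E$ is completely positive. The contraction $G=G(\treg)$ is defined by
\[
\dot G=\Big(-iH-\frac12\sum_j\gamma_j\hn_j\Big)G,\qquad G(0)=I .
\]

Let $|j\rangle$ be the state with a single excitation at node $j$. For sender states with at most one excitation, the 1-order coherence matrix is the column $\rho_{j0}$. The map $\mathcal E$ does not contribute to it, so
\[
\rho^{(R)}_{j0}(\treg)=\sum_{k=1}^nT_{jk}\,\rho^{(S)}_{k0}(0),\qquad T_{jk}=\langle\bar j|G|k\rangle .
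\]
The restoring conditions of Ref.~\cite{FLPZ} say that $T$ is diagonal. The transmission quality is then $\min_j|T_{jj}|\le1$.

For general states, let $\Phi$ be the channel $\rho^{(S)}(0)\mapsto\rho^{(R)}(\treg)$. Let $J_S$ and $J_R$ be the isometries that place an $n$-qubit state on $S$ and on $R$, with all other nodes empty. Then
\begin{equation}\label{diamond}
\|GJ_S-J_R\|\le\delta\quad\Longrightarrow\quad\|\Phi-\mathrm{id}\|_\diamond\le4\delta .
\end{equation}
Indeed, take a pure state $\psi$ of the sender and a reference system. The first term of (\ref{split}) is within $2\delta$ of the ideal output in trace norm. The second term is positive and has trace $1-\|GJ_S\psi\|^2\le2\delta$.

\begin{theorem}\label{th1}
For every $n\ge1$ and $0<\lambda<1$ there is a constant $C$ such that, for every $N\ge C$, some control has the following properties.
\begin{enumerate}
\item[(a)] The 1-order coherence matrix is restored exactly: $T=\lambda I$.
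\item[(b)] Every $n$-qubit state is transferred: $\|\Phi-\mathrm{id}\|_\diamond\le32n\ln(1/\lambda)$.
\item[(c)] $\treg\le\pi N+C\sqrt N$, and the rates and the number of steps are at most $CN$.
\end{enumerate}
Conversely, every control satisfies $\treg\ge|T_{11}|^2(N-1)/v$, where
\[
v=\max_\theta\sum_{m\ge1}\frac{\sin m\theta}{m^2}=1.0149\ldots
\]
\end{theorem}

The second result covers short chains, including all those studied in Ref.~\cite{FLPZ}. Put $\alpha_k=(N-k)^{-3}$ and
\begin{equation}\label{Delta}
\Delta_\pm=\Big(1-\alpha_1\pm\frac{\alpha_3-\alpha_1}{2}\Big)^2+(1\pm\alpha_2)^2 .
\end{equation}

\begin{theorem}\label{th2}
Let $n=2$ and $N\ge4$. Suppose that $\Delta_+$ and $\Delta_-$ are not both squares of rational numbers. Then for every $0<\lambda<1$ some control gives $T=\lambda e^{i\phi}I$ with real $\phi$, so the supremum of the transmission quality equals one. The assumption holds for $4\le N\le14$ and for all but finitely many $N$.
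\end{theorem}

\section{State transfer via Lindbladian with XXZ-Hamiltonian}\label{sec:xxz}

\subsection{Zeno steps}

For a set of nodes $P$, called a \emph{window}, let $\Pi_P$ project on the states in which all nodes outside $P$ are empty. The operator $H_P=\Pi_PH\Pi_P$ is given by (\ref{H}) with the sums restricted to $P$ and the fields $h_j$ unchanged. A \emph{Zeno step} is the operator
\[
U_P(t)=e^{-itH_P}\Pi_P,\qquad t>0 .
\]
The next lemma is the usual Zeno limit~\cite{FP}, with an error bound independent of $N$.

\begin{lemma}\label{zeno}
Let $\gamma_j=0$ on $P$ and $\gamma_j=\gamma$ elsewhere during a time $t$. On the states with at most $n$ excitations,
\[
\|G(t)-U_P(t)\|\le e^{-\gamma t/2}+(4b+2b^2t)/\gamma .
\]
\end{lemma}

\begin{proof}
For a unit vector $\psi$ write $G(\tau)\psi=x+y$, where $x=\Pi_PG(\tau)\psi$. Then $\frac{d}{d\tau}\|y\|^2\le-\gamma\|y\|^2+2b\|y\|$, so $\|y\|\le e^{-\gamma\tau/2}+2b/\gamma$. Also $\dot x=-iH_Px-i\Pi_PHy$, so
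\[
\|x(t)-U_P(t)\psi\|\le b\int_0^t\|y\|\,d\tau\le(2b+2b^2t)/\gamma .
\]
Adding the two bounds proves the lemma.
\end{proof}

All operators involved are contractions, so the errors of successive steps at most add.

\subsection{Extracting a qubit from the sender}\label{sec:extract}

In this subsection the chain is semi-infinite, i.e., the last sum in (\ref{h}) is dropped. Let $F=\{1,\dots,2n\}$, let $L>2n$, and put
\[
g=L^{-3},\qquad \delta_L=\omega-h_L\sim\frac1{2L^2}.
\]
We use only the nodes $F\cup\{L,L+1,L+2\}$ and identify their state spaces for different $L$. All limits are taken as $L\to\infty$.

Let $\mathcal R_L$ be the closure of the set of finite products of Zeno steps with windows in these nodes. Define
\[
\Sigma=\{A:\ \mathrm{dist}(A,\mathcal R_L)\to0\}.
\]
This is a closed semigroup of contractions. The distance is 1-Lipschitz in $A$, so the convergence is uniform on the compact set $\Sigma$.

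For $P\subset F$ put $\tP_P=\Pi_{P\cup\{L\}}$. It is a limit of short Zeno steps and so belongs to every $\mathcal R_L$. Let $\mathcal G_P$ be the set of unitaries $A$ on the range of $\tP_P$ such that $A\tP_P\in\Sigma$. A closed subsemigroup of a compact group is a group. Thus $\mathcal G_P$ is a compact Lie group, and we denote its Lie algebra by $\mathfrak g_P$. We need two simple rules.

\emph{Cancellation.} Let $A$ be a unitary on the range of $\tP_P$. If $A_L\in\mathcal G_P$ and $\mathrm{dist}(A_LA\tP_P,\mathcal R_L)\to0$, then $A\in\mathcal G_P$. This holds because $\mathrm{dist}(A_L^{-1}\tP_P,\mathcal R_L)\to0$ by uniformity.

\emph{Projection} (cf.\ Ref.~\cite{Burgarth}). If $S\subset P$ and $X\in\mathfrak g_P$, then $\tP_SX\tP_S\in\mathfrak g_S$. This holds because $(\tP_Se^{sX/r}\tP_S)^r\to e^{s\tP_SX\tP_S}\tP_S$ as $r\to\infty$.

\begin{lemma}\label{torus}
The group $\mathcal G_P$ contains $e^{-itH_P}$ and $e^{i\theta\hn_L}$ for all real $t$ and $\theta$.
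\end{lemma}

\begin{proof}
The coupling between $P$ and the node $L$ is $O(g)$. Therefore
\[
U_{P\cup\{L\}}(t)=e^{-it(H_P+\omega\hn_L)}\,e^{it\delta_L\hn_L}\,\tP_P+O(gt).
\]
Fixing $t$ gives $e^{-it(H_P+\omega\hn_L)}\in\mathcal G_P$. Next take $t=\theta/\delta_L$ with $\theta>0$. Then $gt=O(1/L)$, and cancellation gives $e^{i\theta\hn_L}\in\mathcal G_P$. The group property gives the rest.
\end{proof}

Put $\hN_P=\sum_{i\in P}\hn_i$ and $B_P=\sum_{i\in P}\sigma_i^-$. Split $B_P$ into finitely many frequency components:
\begin{equation}\label{Bnu}
B_P=\sum_\nu B_\nu,\qquad[H_P,B_\nu]=(\nu-\omega)B_\nu .
\end{equation}
No assumption is made about the spectrum of $H_P$.

\begin{lemma}\label{res}
For every $\nu\ne0$ and every complex $z$, we have $zB_\nu\sigma_L^+-\hc\in\mathfrak g_P$.
\end{lemma}

\begin{proof}
\emph{1. The cycle.} Put $q=1$ if $e^{2\pi i\nu}\ne-1$, and $q=2$ otherwise. Let $\kappa=q^{-3}$ and $t_q=2\pi/\kappa$. In both cases
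\begin{equation}\label{nonzero}
e^{i\nu t_q}\ne-1 .
\end{equation}
Choose an odd integer $p$ with $\Theta\equiv\pi p/|\nu|>t_q$, and put $\Theta_L=\pi p/|\nu-\delta_L|$. Thus $e^{i(\nu-\delta_L)\Theta_L}=-1$. For large $L$, consider
\[
W_L=U_{P\cup\{L\}}(\Theta_L-t_q)\;U_{P\cup\{L,L+q\}}(t_q)\;\tP_P\in\mathcal R_L .
\]
We have $h_{L+q}-h_L=qg+o(g)$, and all couplings between $P$ and $\{L,L+q\}$ equal $g+o(g)$. Hence the Hamiltonians of the two windows are $H^0+gV+o(g)$ and $H'+gV'+o(g)$, where
\begin{align*}
H^0&=H_P+h_L\hn_L,\\
V&=\tfrac12(B_P\sigma_L^++\hc)-2\hN_P\hn_L,\\
H'&=H^0+h_L\hn_{L+q}+\kappa\big[\tfrac12(\sigma_L^+\sigma_{L+q}^-+\hc)-2\hn_L\hn_{L+q}\big],\\
V'&=V+\tfrac12(B_P\sigma_{L+q}^++\hc)-2\hN_P\hn_{L+q}+q\,\hn_{L+q}.
\end{align*}
Under $H'$ the pair $\{L,L+q\}$ is decoupled from $P$, and
\[
|L\rangle\mapsto e^{-ih_Lt}\Big(\cos\frac{\kappa t}2\,|L\rangle-i\sin\frac{\kappa t}2\,|L+q\rangle\Big).
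\]
So $e^{-it_qH'}$ preserves the range of $\tP_P$ and equals $(-1)^{\hn_L}e^{-it_qH^0}$ on it. At zeroth order in $g$, the cycle is therefore
\[
A_L=(-1)^{\hn_L}e^{-i\Theta_LH^0},
\]
which belongs to $\mathcal G_P$ by Lemma~\ref{torus}.

\emph{2. First order.} In the interaction picture, the term $B_{\nu'}\sigma^+_L$ of the projected perturbation acquires a scalar factor. For $t<t_q$ this factor is $e^{i(\nu'-\delta_L+\kappa/2)t}$, because $V'$ excites the symmetric state of the pair. For $t>t_q$ it is $-e^{i(\nu'-\delta_L)t}$. The Dyson expansion gives, on the range of $\tP_P$,
\begin{equation}\label{W}
W_L=A_L\big(I+gK+o(g)\big),\qquad
iK=\Lambda+\frac12\sum_{\nu'}(c_{\nu'}B_{\nu'}\sigma_L^++\hc),
\end{equation}
where $\Lambda=(qt_q/2-2\Theta\hN_P)\hn_L$ and
\[
c_{\nu'}=\int_0^{t_q}e^{i(\nu'+\kappa/2)t}dt-\int_{t_q}^\Theta e^{i\nu't}dt .
\]
Condition (\ref{nonzero}) excludes $\nu=-\kappa/2$. Using $e^{i\nu\Theta}=e^{i\kappa t_q/2}=-1$, we find
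\[
c_\nu=\frac{\kappa\,(1+e^{i\nu t_q})}{2i\nu(\nu+\kappa/2)}\ne0 .
\]

\emph{3. Averaging.} The operator $\Lambda$ commutes with $A_L$, and
\[
A_L^{-1}B_{\nu'}\sigma_L^+A_L=e^{i(\nu'-\nu)\Theta_L}B_{\nu'}\sigma_L^+ .
\]
Write $K=\bar K+\sum_aK_a$, where
\[
i\bar K=\Lambda+\tfrac12(c_\nu B_\nu\sigma_L^++\hc)
\]
and the $K_a$ are the remaining terms in (\ref{W}). Then $\bar K$ commutes with $A_L$, while $A_L^{-1}K_aA_L=z_aK_a$ with $z_a=e^{\pm i(\nu'-\nu)\Theta_L}$ for some $\nu'\ne\nu$.

If $e^{i(\nu'-\nu)\Theta}\ne1$, then $|z_a-1|$ stays bounded away from zero. Otherwise $|z_a-1|$ is of exact order $L^{-2}$, because $|\Theta_L-\Theta|$ is. In either case
\[
Y\equiv g\sum_a\frac{K_a}{z_a-1}=O(1/L),\qquad A_L^{-1}YA_L-Y=g(K-\bar K).
\]
It follows that
\[
W_L(I+Y)=(I+Y)A_Le^{g\bar K}+o(g).
\]
Here $W_L$ is a contraction and $A_Le^{g\bar K}$ is unitary. Iterating $r=\lfloor s/g\rfloor$ times, with fixed $s>0$, gives $W_L^r=A_L^re^{s\bar K}+o(1)$. By cancellation $e^{s\bar K}\in\mathcal G_P$, and so $\bar K\in\mathfrak g_P$.

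\emph{4. The phase.} Conjugation by $e^{i\theta\hn_L}\in\mathcal G_P$ preserves $\mathfrak g_P$. It fixes $\Lambda$ and multiplies $c_\nu$ by $e^{i\theta}$. Subtracting $\bar K$ from its conjugate removes $\Lambda$. The numbers $(e^{i\theta}-1)c_\nu$ span $\mathbb C$ over $\mathbb R$, which proves the lemma.
\end{proof}

The distant node couples equally to all spins of the window. To address a single spin, we compare different windows.

\begin{lemma}\label{swap}
For each $i\in S$, the group $\mathcal G_S$ contains
\[
E_i=\exp\Big[\frac\pi2(\sigma_i^-\sigma_L^+-\sigma_i^+\sigma_L^-)\Big].
\]
If the node $L$ is empty, $E_i$ moves the qubit at node $i$ to $L$ and leaves $i$ empty.
\end{lemma}

\begin{proof}
By (\ref{Bnu}),
\[
C_P\equiv[H_P,B_P]+\omega B_P=\sum_{\nu\ne0}\nu B_\nu .
\]
Lemma~\ref{res} therefore gives $zC_P\sigma_L^+-\hc\in\mathfrak g_P$ for all $z$. Take $P=S\cup\{k\}$ with $n<k\le2n$. We have $B_P\Pi_S=\Pi_SB_S\Pi_S$ and $\Pi_S\sigma_k^-H_P\Pi_S=\frac12\sum_{i\in S}D_{ik}\sigma_i^-\Pi_S$. Hence, on the range of $\Pi_S$,
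\[
\Pi_SC_P\Pi_S=C_S-\frac12\sum_{i\in S}D_{ik}\sigma_i^- .
\]
Apply the projection rule and subtract the element of $\mathfrak g_S$ built from $C_S$. This gives
\[
\sum_{i\in S}D_{ik}(\sigma_i^-\sigma_L^+-\hc)\in\mathfrak g_S,\qquad k=n+1,\dots,2n .
\]
With $k=n+j$ and $i=n+1-l$, the matrix of coefficients is
\[
(j+l-1)^{-3}=\frac12\int_0^1x^{j-1}x^{l-1}\ln^2x\,dx,\qquad1\le j,l\le n .
\]
This is the Gram matrix of linearly independent functions, so it is invertible. Thus each $\sigma_i^-\sigma_L^+-\hc$ lies in $\mathfrak g_S$. Finally, $E_i$ maps $|1_i0_L\rangle$ to $|0_i1_L\rangle$ and fixes $|0_i0_L\rangle$.
\end{proof}

\subsection{Transport along the line}

We return to the finite chain.

\begin{proposition}\label{transport}
For every $n$ and $\delta>0$ there is $C$ such that, for every $N\ge C$, some control satisfies $\|GJ_S-J_R\|\le\delta$ and the bounds of Theorem~\ref{th1}(c).
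\end{proposition}

\begin{proof}
Take $\eta>0$. By uniform convergence we can fix $L\ge1/\eta$ such that every $A\tP_S$ with $A\in\mathcal G_S$ is within $\eta$ of $\mathcal R_L$. By compactness, there is a finite list of finite products of Zeno steps that approximates all these operators to within $2\eta$. We call the products in the list \emph{gates}. The list does not depend on $N$. The mirror images of the gates act near the receiver. Below, $c$ denotes constants that depend only on $n$, while $O(\cdot)$ may also depend on $\eta$ and $L$.

A qubit at node $x$ \emph{rests} if its window is $\{x\}$. It \emph{hops} if its window is $\{x,x+1\}$ for the time $\pi$, as in Ref.~\cite{MR}. If both fields equal $\omega$ and $x+1$ is empty, a hop moves the qubit to $x+1$ and multiplies its excited state by $-ie^{-i\pi\omega}$.

Put $d=\lceil\sqrt N\rceil$. The protocol has three stages.
\begin{enumerate}
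\item For $i=1,\dots,n$, move the $i$th qubit to the node $L$ by a gate. Then let it hop to the node $L+(n+1-i)d$.
\item Let all $n$ qubits hop simultaneously until the first one reaches $\bar L-d$.
\item For $i=1,\dots,n$, let the $i$th qubit hop to $\bar L$. Then move it to the node $\bar i$ by a mirrored gate.
\end{enumerate}
Travelling qubits rest whenever they are not hopping. At every moment the full window consists of the windows of the travelling qubits and two end parts. An end part is $S$ or $R$, or the current window of a gate running at that end.

The $i$th gate of stage 1 approximates $E_ie^{itH_S}$, where $t$ is the time elapsed since the previous gate at that end finished ($t=0$ for the first gate). The $i$th gate of stage 3 approximates the mirror image of $E_i^{-1}e^{i\theta\hn_L}e^{itH_S}$. Here $t$ has the same meaning, and $\theta$ cancels the phase collected by the arriving qubit. In these formulas $H_S$ is that of the semi-infinite chain. All these unitaries lie in $\mathcal G_S$ by Lemmas~\ref{torus} and~\ref{swap}. Their parameters depend only on the earlier part of the protocol, so the gates can be chosen one after another.

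Consider first a decoupled model. Drop all couplings between different parts of the window. Give the end parts the fields of the semi-infinite chain, and give the travelling qubits the field $\omega$. With exact gates, this model maps $J_S$ exactly to $J_R$. The $2n$ approximate gates cause an error of at most $4n\eta$.

By Duhamel's formula, restoring the true $H_P$ changes the result by at most the time integral of the norm of the omitted terms. The whole protocol lasts $O(N)$, and stages 1 and 3 last $O(\sqrt N)$. The omitted terms are as follows.
\begin{itemize}
\item The field errors in the end parts and the coupling between the two ends are $O(N^{-2})$. They contribute $O(N^{-1})$.
\item The windows of two travelling qubits are always at least $d-1$ apart. Their coupling contributes $O(Nd^{-3})=O(N^{-1/2})$.
\item Consider a hop at distance $j\ge L$ from the nearer end of the chain. By (\ref{h}), the field error and the coupling to $S\cup R$ are at most $cj^{-2}$. No gate runs during a hop, and each qubit crosses each bond at most once. These terms contribute at most $c\sum_{j\ge L}j^{-2}\le2c\eta$.
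\item A resting qubit is at least $d-2$ away from both end parts. Its field error and its coupling to them are $O(d^{-2})$. Resting occurs only in stages 1 and 3, so these terms contribute $O(N^{-1/2})$.
\end{itemize}
The total error of the Zeno protocol is at most $c\eta+O(N^{-1/2})$. This is below $\delta/2$ if we choose $\eta$ small and then $N$ large.

Stage 2 lasts at most $\pi N$, so $\treg\le\pi N+O(\sqrt N)$. There are $O(N)$ steps, and their durations are bounded below independently of $N$. By Lemma~\ref{zeno}, realizing them with the rate $\gamma$ adds an error $O(N/\gamma)$. This is below $\delta/2$ for $\gamma=CN$ with $C$ large.
\end{proof}

\section{Restoring 1-order coherence matrix}\label{sec:one}

\subsection{Exact restoring with equal $\lambda$-parameters}

So far $T$ is only close to a diagonal matrix. We now correct it by a preliminary operation on the sender. Put $\mu=\ln(1/\lambda)$.

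\begin{lemma}\label{exact}
Fix $n$, $N\ge2n$ and $0<\lambda<1$. There is $\delta>0$ with the following property. Any control whose transfer matrix satisfies $\|T_0-e^{i\phi}I\|\le\delta$ can be preceded by another control so that the combined transfer matrix is $\lambda e^{i\phi}I$. The operator $G_1$ of the added control satisfies
\[
\|G_1J_S-J_S\|\le\tfrac{15}2n\mu .
\]
For large $N$, the number $\delta$ and the bounds on the duration, rates and number of steps of the added control can be chosen independently of $N$.
\end{lemma}

\begin{proof}
Let $H_*=H_S$. For the last assertion, take instead the limit of $H_S$ as $N\to\infty$. Let $A_0$ be the one-excitation block of $-iH_*$, and let $e_{jk}$ be the $n\times n$ matrix units.

\emph{1. The real Lie algebra generated by $A_0,e_{11},\dots,e_{nn}$ is $\mathfrak{gl}_n(\mathbb C)$.} For $j\ne k$,
\[
[e_{jj},[e_{kk},A_0]]=\tfrac i2D_{jk}(e_{jk}+e_{kj}).
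\]
One more commutator with $e_{jj}$ separates $ie_{jk}$ from $ie_{kj}$. Hence the diagonal part of $A_0$ is also in the algebra. Its commutator with $ie_{jk}$ is $(h_j-h_k)e_{jk}$, and $h_1<\dots<h_n$ by (\ref{h}). So the algebra contains $\mathfrak{sl}_n(\mathbb C)$. It also contains $I$, and $\mathrm{Tr}\,A_0$ is imaginary and nonzero. This proves the claim.

\emph{2. A neighborhood of $I$.} We use Krener's theorem~\cite{Krener} in the following form. If some matrices generate the Lie algebra of an $m$-dimensional matrix group, one can choose $X_1,\dots,X_m$ among them and an arbitrarily small $s^*\in\mathbb R^m$ such that the map $w(s)=e^{s_mX_m}\cdots e^{s_1X_1}$ has rank $m$ at $s^*$.

Take $m=2n^2$ and $\sum_j|s_j^*|<\mu/3$, and apply the inverse function theorem to $w(s^*)^{-1}w(s)$. We obtain $r>0$ such that every matrix $M$ with $\|M-I\|\le r$ is a product of $2m$ factors of the forms $e^{sA_0}$ and $e^{se_{kk}}$. The types of the factors are fixed. Their real parameters depend continuously on $M$, and the absolute values of these parameters sum to less than $\mu$.

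\emph{3. Realization of the factors.} By recurrence, choose $t_*>\mu+1$ with
\[
\|e^{-it_*H_*}-I\|\le\frac{\min(\mu,\lambda r/3)}{2m}
\]
on the whole state space of $S$. Replace each $e^{sA_0}$ by $e^{-i(s+t_*)H_*}$. Replace each $e^{se_{kk}}$ by the damping $\exp(s\hn_k-|s|\hN_S)$, whose one-excitation block is $e^{-|s|}e^{se_{kk}}$. Append the damping $\exp[-(\mu-\sum|s|)\hN_S]$, where the sum runs over the factors of the second type.

Call the resulting contraction $\Omega(M)$. Its one-excitation block is within $\lambda r/3$ of $\lambda M$. On the whole state space of $S$,
\[
\|\Omega(M)-I\|\le b\mu+\mu+(n+1)\mu\le7n\mu .
\]

The unitary factors are realized by Zeno steps with the window $S$. A damping $\exp(-\sum_j\beta_j\hn_j)$ with $\beta_j\ge0$ is realized, up to an error $b/\gamma$, by the rates $\gamma_j=2\beta_j\gamma$ during the time $1/\gamma$. Take $\gamma$ large. For the last assertion also take $N$ large, so that $H_S$ is close to $H_*$. We obtain controls whose operators $G_1(M)$ are continuous in $M$ and satisfy
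\[
\|G_1(M)J_S-J_S\Omega(M)\|\le\min(\lambda r/3,\ n\mu/2).
\]
This gives the stated bound on $G_1$.

\emph{4. Fixed point.} Put $\delta=\lambda r/3$. The transfer matrix $T(M)$ of the combined control is continuous in $M$, and $\|T(M)-\lambda e^{i\phi}M\|\le\lambda r$. Therefore the map
\[
M\mapsto I+M-\lambda^{-1}e^{-i\phi}\,T(M)
\]
sends the ball $\|M-I\|\le r$ into itself. By Brouwer's theorem it has a fixed point, and at that point $T(M)=\lambda e^{i\phi}I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
Take $\delta$ from Lemma~\ref{exact}, independent of $N$. Apply Proposition~\ref{transport} with the error $\min(\delta,n\mu/2)$, and then Lemma~\ref{exact} with $\phi=0$. This gives (a) and (c). It also gives $\|GJ_S-J_R\|\le8n\mu$, so (b) follows from (\ref{diamond}).

For the converse, start from the state $|1\rangle$ and let $\hat x=\sum_jj\hn_j$. Dephasing does not change $\langle\hat x\rangle$. On the one-excitation space, $[H,\hat x]$ is the Toeplitz matrix with off-diagonal entries $\frac12\,\mathrm{sgn}(k-j)\,(k-j)^{-2}$. Its norm is at most the maximal modulus of its symbol, which is $v$. Hence $\langle\hat x\rangle\le1+v\treg$ at the end. By (\ref{split}), the final population of the node $N$ is at least $|T_{11}|^2$. So $\langle\hat x\rangle\ge1+(N-1)|T_{11}|^2$, and the bound follows.
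\end{proof}

\subsection{Two-qubit sender in a chain of fixed length}

Here a single Zeno step suffices before the correction. As in Refs.~\cite{GKSS,VZ}, its duration is found by Kronecker's approximation theorem.

\begin{proof}[Proof of Theorem~\ref{th2}]
Take the window $P=\{1,2,N-1,N\}$. The one-excitation block of $H_P$ commutes with the mirror reflection. On the even and odd states it equals
\[
\begin{pmatrix}h_1\pm\alpha_1/2&(1\pm\alpha_2)/2\\(1\pm\alpha_2)/2&h_2\pm\alpha_3/2\end{pmatrix},
\qquad h_2-h_1=1-\alpha_1 .
\]
The even eigenvalues are $a+c\pm u_+$ and the odd ones are $a-c\pm u_-$, where
\[
a=\frac{h_1+h_2}2,\qquad c=\frac{\alpha_1+\alpha_3}4,\qquad u_\pm=\frac12\sqrt{\Delta_\pm}.
\]
Note that $c$ is a positive rational number. We seek $t>0$ such that $e^{-itH_P}$ is arbitrarily close to some $e^{i\phi}$ on the even states and to $-e^{i\phi}$ on the odd states. Then it is close to $e^{i\phi}$ times the reflection, and Lemmas~\ref{zeno} and~\ref{exact} give the first assertion.

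Suppose that one of $u_\pm$, call it $u$, is rational and the other, $u'$, is not. Choose a positive $t_1\in2\pi\mathbb Q$ with $ct_1,ut_1\in2\pi\mathbb Z$. The multiples of $u't_1$ are dense modulo $2\pi$. Take a multiple $t$ of $t_1$ with $u't$ close to $\pi$ modulo $2\pi$.

Suppose that both are irrational. Take $t=(2j+1)\pi/(2c)$ with an integer $j\ge0$, so that $e^{-ict}=-e^{ict}$. It remains to make both $u_\pm t$ close to $0$ modulo $2\pi$. If $1,u_+,u_-$ are rationally independent, Kronecker's theorem provides such $j$. Otherwise $u_-=p+p'u_+$ with rational $p$ and $p'\ne0$, and squaring gives $p=0$. Then $u_\pm$ are integer multiples of one irrational number $u$, and we choose $j$ with $ut$ close to $0$ modulo $2\pi$.

It remains to check the assumption. For $4\le N\le14$, the table gives one of the numbers (\ref{Delta}) and a prime modulo which it is a quadratic non-residue.
\begin{center}
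\begin{tabular}{|l|c|c|c|c|c|c|c|c|}
\hline
$N$&4, 9, 14&5, 10&6&7&8&11&12&13\\\hline
number&$\Delta_+$&$\Delta_+$&$\Delta_-$&$\Delta_-$&$\Delta_-$&$\Delta_+$&$\Delta_-$&$\Delta_+$\\
prime&5&5&11&7&19&7&23&13\\
residue&3&2&8&5&14&6&17&7\\\hline
\end{tabular}
\end{center}

For general $N$ put $m=N-2$. Then $m^6(m^2-1)^6\Delta_-=f_1^2+f_2^2$, where
\[
f_1=m^3\big[(m^2-1)^3-m^3-3m\big],\qquad f_2=(m^2-1)^3(m^3-1).
\]
The difference $f_2-f_1=6m^4-3m^2+1$ does not vanish at any root of $f_2$, so $f_1$ and $f_2$ are coprime. The Wronskian $f_1'f_2-f_1f_2'$ has degree 12 and is divisible by $m^2(m^2-1)^2$.

A root of $f_1^2+f_2^2$ of multiplicity $e$ is a root of exactly one of $f_1\pm if_2$. It differs from $0$ and $\pm1$, and it is a root of the Wronskian of multiplicity at least $e-1$. Hence $\sum(e-1)\le6$, while $\sum e=18$. So $f_1^2+f_2^2$ has at least six simple roots. By Siegel's theorem~\cite{Siegel}, an integer polynomial with at least three simple roots takes square values at only finitely many integers. Thus $\Delta_-$ is a rational square for only finitely many $N$.
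\end{proof}

\section{Conclusions}\label{sec:concl}

Small scale factors are not a limitation of restoring by controlled dephasing. In the model of Ref.~\cite{FLPZ}, and for the chain lengths considered there, the supremum of the transmission quality is one. In long chains this extends to senders of any size, and the same control transfers the whole density matrix rather than one coherence block. The protocol is deterministic and uses no coherent control or feedback. Its registration time per node does not depend on $n$ to leading order, and it is asymptotically within the factor $\pi v/\lambda^2<3.19/\lambda^2$ of the lower bound.

These gains require resources beyond the three-step controls of Ref.~\cite{FLPZ}. The rates must be large compared with the couplings, and uncontrolled noise is assumed to be absent. The constant in Theorem~\ref{th1} comes from compactness and is not explicit, and Theorem~\ref{th2} gives no bound on the time. Condition (\ref{rest}) is satisfied exactly for the 1-order coherence matrix of (0,1)-excitation states; all other elements are transferred with the error stated in Theorem~\ref{th1}(b). The best quality at bounded rates and the sharp constant in the registration time remain open.

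\end{document}
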